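\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}
\title{A short proof of the largest eigenvalue asymptotics for sparse random
subgraphs of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keep each edge of the $n$-cube independently with probability
$p\le n^{-1+o(1)}$. Soshnikov proved that the largest eigenvalue of the
resulting graph is asymptotic to the square root of its maximum degree when $p$
is not exponentially small, and obtained more exact results when it is. We give
a short proof of all parts of this theorem. The main upper bound follows from
one degree threshold, one matrix inequality and one union bound, and comes with
a power saving in the error term.
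\end{abstract}

\section{Introduction and Formulation of Results}

The $n$-cube $Q^n$ has vertex set $\{0,1\}^n$, two vertices being adjacent when
they differ in a single coordinate. We write $G=G(Q^n,p)$ for the random
subgraph that retains each of the $n2^{n-1}$ edges independently with
probability $p=p(n)$. Early work on this model concerned connectivity (Burtin
[2], Erd\H{o}s and Spencer [3]) and the giant component (Ajtai, Koml\'os and
Szemer\'edi [1]). Its largest eigenvalue was found by Soshnikov [7] for
$p\le n^{-1+o(1)}$, and then by Soshnikov and Sudakov [8] for all $p$. Both
papers build on the work of Krivelevich and Sudakov [6] on $G(n,p)$.

Let $A$ be the adjacency matrix of $G$, let $\lmax=\|A\|$ be its largest
eigenvalue, let $d(x)$ be the degree of a vertex $x$, and let
$\Delta=\max_x d(x)$. Since $G$ contains a star with $\Delta$ edges, we always
have $\lmax\ge\sqrt\Delta$. Put
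\[
\kappa=\frac{n\log 2}{\log(p^{-1})},\qquad
t=\frac{n\log 2}{\log(p^{-1})-\log n},\qquad
\mu_k=2^n(np)^k ,
\]
so that $p^{\kappa}=2^{-n}$ and $\mu_k=(np)^{k-t}$. Our aim is a simpler proof
of the main result of [7].

\begin{theorem}
Let $p\le n^{-1+o(1)}$.

(i) Suppose that $p\gg\gamma^{-n}$ for every $\gamma>1$. Then almost surely
\[
\lmax=\sqrt\Delta+O(\kappa^{1/3})=(1+o(1))\sqrt\Delta=(1+o(1))\sqrt\kappa .
\]
Moreover, for fixed $0<\alpha<1$ and large $n$, with probability at least
$1-\exp(-2^{\alpha n}/(8n^2))$ the matrix $A$ has at least
$2^{\alpha n}/(2n^2)$ eigenvalues that are not less than
$\sqrt{[(1-\alpha)\kappa]}$.

(ii) Suppose that $2^{-n}n^{-1}\ll p\le\gamma^{-n}$ for some $\gamma>1$, and
that $p$ is not proportional to $2^{-n/k}n^{-1}$ for any $k=2,3,\ldots$. Then
$\lmax=\sqrt\Delta=\sqrt{[t]}$ with high probability.

(iii) Suppose that $p=\Theta(2^{-n/k}n^{-1})$ for a fixed integer $k\ge2$. Then
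with high probability $\sqrt\Delta\le\lmax<\sqrt{\Delta+1}$ and
$|\Delta-[t]|\le1$.

(iv) If $n2^np\to\nu<\infty$, then $\Pr(\lmax=0)\to e^{-\nu/2}$ and
$\Pr(\lmax=1)\to1-e^{-\nu/2}$.

(v) If $p\ll2^{-n}n^{-1}$, then with high probability $G$ has no edges and
$\lmax=0$.
\end{theorem}

\begin{remark}
Part (i) is somewhat stronger than in [7]. The error term $O(\kappa^{1/3})$ is
not stated there, and the second assertion is made for $2^{[\alpha n]}/(2n^2)$
eigenvalues, with the threshold and the failure probability
\[
\Bigl((1-\alpha)\kappa\bigl(1-1/\log\log(p^{-1})\bigr)-2\Bigr)^{1/2},
\qquad 2^{\alpha n}\exp\bigl(-(2p\log(p^{-1}))^{-2}\bigr).
\]
Our version implies this one for large $n$, because $p^{-2}=e^{o(n)}$. In (ii),
``not proportional'' has to exclude proportionality along subsequences, so it
means that $|\log\mu_k|\to\infty$. The limit in (iv) is printed in [7] as
$Be(e^{-\nu})$. We have corrected the parameter, since the expected number of
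edges tends to $\nu/2$.
\end{remark}

\begin{remark}
The difficulty lies in the upper bound in (i). In [7] it is proved with three
degree classes, six subgraphs and four first moment estimates, in two separate
ranges of $p$. The simplest earlier proof that we know is that of [8]. It uses
three classes and five subgraphs when $p\ge e^{-\log^4n}$, and a count of
components for smaller $p$. In both proofs the vertices of very high degree
form a class of their own. The edges joining them to vertices of low degree are
handled by counting walks from both ends [7], or by extracting a forest of
stars [8].

We use only two classes, heavy and light. If $B$ is the matrix of edges from
heavy to light vertices, we read off its norm from $BB^T$, which is indexed by
the heavy vertices alone and is nearly diagonal (Lemma 1). This removes the
middle class, the walks from light vertices and the forest of stars. The same
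argument covers the whole range of (i).

The other ingredients have precedents. Splitting the vertices by degree comes
from [6], and bounding two-step walks by means of common neighbors in the cube
comes from [7], [8]. Lemma 2 is a rescaled form of [8, Lemma 2.2]. Lemma 3 and
its use for exponentially small $p$ follow [7], [8]. The use of distant stars in
Lemma 4 appears in [7] and in the concluding remarks of [6].
\end{remark}

As in [7], ``almost surely'' means with probability one on the product of the
probability spaces for $n=1,2,\ldots$. ``With high probability'' means with
probability tending to one. We write $[\,\cdot\,]$ for the integer part and
$a\ll b$ for $a=o(b)$. Distances and balls always refer to $Q^n$.

Two properties of the cube are used throughout. Distinct vertices have at most
two common neighbors, and they have none unless they are at distance two.
Vertices whose coordinate sums have the same parity are never adjacent, so their
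degrees in $G$ are mutually independent. We also use the fact that the norm of a
symmetric matrix with nonnegative entries is at most its largest row sum.

We prove the theorem in Section 2, postponing two elementary lemmas to Section
3. Section 4, which the proof does not need, treats denser subgraphs.

\section{Proof of Theorem}

Given $r>0$, call a vertex \emph{heavy} if its degree is at least $r$, and
\emph{light} otherwise. The first lemma holds for every subgraph of $Q^n$.

\begin{lemma}
If each ball of radius two contains at most $s$ heavy vertices, then
\[
\lmax\le\sqrt{\Delta+2s}+\sqrt{3s}+r .
\]
\end{lemma}

\begin{proof}
Listing the heavy vertices first, write
\[
A=\begin{pmatrix}X&B\\B^T&Y\end{pmatrix},\qquad\text{so that}\qquad
\lmax\le\|B\|+\|X\|+\|Y\| .
\]
The row sums of $Y$ are less than $r$, so $\|Y\|\le r$. The entries of $BB^T$
and of $X^2$ count the light and the heavy common neighbors, respectively, of
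two heavy vertices. Hence every row of either matrix has at most $s$ nonzero
entries off the diagonal, each at most $2$. The diagonal entries are at most
$\Delta$ in $BB^T$ and at most $s$ in $X^2$. Taking row sums gives
$\|B\|^2\le\Delta+2s$ and $\|X\|^2\le3s$.
\end{proof}

Assume now the hypothesis of (i), which says that
$(1-o(1))\log n\le\log(p^{-1})\ll n$. Then
\[
\kappa\to\infty,\qquad enp\le p^{-o(1)},\qquad
enp/\kappa=ep\log_2(p^{-1})=p^{1-o(1)} .
\]
For fixed $0<\theta\le1$ it follows that
$enp/\kappa^\theta=(enp)^{1-\theta}(enp/\kappa)^\theta\le p^{\theta-o(1)}$.
Since $\Pr(d(x)\ge j)\le\binom njp^j\le(enp/j)^j$ for integers $j\ge1$, we obtain
\begin{equation}\label{tail}
\Pr(d(x)\ge u)\le p^{(\theta-o(1))u}\qquad\text{uniformly in }u\ge\kappa^\theta .
\end{equation}

\begin{lemma}
Under the hypothesis of (i), let $r=\kappa^{1/3}$ and
$m=\lceil10\kappa^{2/3}\rceil$. For large $n$, with probability at least
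$1-2^{-n}$, each ball of radius two contains at most $2m$ heavy vertices.
\end{lemma}

\begin{proof}
Otherwise some ball contains $m$ heavy vertices of the same parity. There are
$2^n$ balls, each with at most $n^2\le p^{-3}$ vertices. By (\ref{tail}) with
$\theta=1/3$, a vertex is heavy with probability at most $p^{r/4}$. By
independence, and since $r\to\infty$, the probability of failure is at most
\[
2^n\bigl(n^2p^{r/4}\bigr)^m\le2^np^{rm/5}\le2^np^{2\kappa}=2^{-n}.\qedhere
\]
\end{proof}

\noindent{\bf Proof of (i).}
Lemmas 1 and 2 and the Borel--Cantelli lemma show that almost surely
\[
\sqrt\Delta\le\lmax\le\sqrt\Delta+O(\kappa^{1/3}).
\]
Fix $0<\alpha<1$. By (\ref{tail}) with $\theta=1$,
\[
\Pr\bigl(\Delta\ge(1+\alpha)\kappa\bigr)\le2^np^{(1+\alpha-o(1))\kappa}
=2^{-(\alpha-o(1))n}.
\]
Next apply Lemma 4 of Section 3 with $k=[(1-\alpha)\kappa]$, for which
$2^np^k\ge2^{\alpha n}$. It gives the second assertion of (i), together with
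\[
\Pr\bigl(\Delta<[(1-\alpha)\kappa]\bigr)\le\exp\bigl(-2^{\alpha n}/(8n^2)\bigr).
\]
Both bounds are summable in $n$. Letting $\alpha\to0$ along a sequence, we get
$\Delta=(1+o(1))\kappa$ almost surely, and (i) follows. \qed

\medskip

In the remaining parts $p$ is exponentially small, and it is enough to look at
the sizes of the components.

\begin{lemma}
Let $np\to0$ and fix an integer $k\ge1$. If $\mu_k\to\infty$, then
$\Delta\ge k$ with high probability. If $\mu_k\to0$, then with high probability
every component of $G$ has fewer than $k$ edges.
\end{lemma}

\begin{proof}
The $2^{n-1}$ even vertices have independent degrees, each equal to $k$ with
probability $(1+o(1))(np)^k/k!$. Hence
$\Pr(\Delta<k)\le\exp(-\mu_k/(3\,k!))$ for large $n$.

A component with at least $k$ edges contains a connected subgraph with exactly
$k$ edges. Such a subgraph can be grown from one of the $2^n$ vertices, one edge
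at a time, with at most $jn$ choices for the $j$th edge. The expected number of
them is therefore at most $k!\,\mu_k$.
\end{proof}

\noindent{\bf Proof of (ii).}
Here $t$ is bounded, and $t>1$ for large $n$ because $\mu_1\to\infty$. Put
$k=[t]$, so that $\mu_k\ge1>\mu_{k+1}$. As $k$ takes only finitely many values
and $|\log\mu_j|\to\infty$ for each fixed $j\ge1$, we have $\mu_k\to\infty$ and
$\mu_{k+1}\to0$. Lemma 3, together with Lemma 5 of Section 3, gives
$k\le\Delta\le\lmax^2\le k$ with high probability. \qed

\medskip

\noindent{\bf Proof of (iii).}
Now $\mu_k=\Theta(1)$, so $\mu_{k-1}\to\infty$, $\mu_{k+1}\to0$ and $t\to k$.
By Lemmas 3 and 5, with high probability no component has more than $k$ edges
and
\[
k-1\le\Delta\le\lmax^2\le k .
\]
Both $\Delta$ and $[t]$ then lie in $\{k-1,k\}$. The inequality
$\lmax^2<\Delta+1$ can fail only if $\Delta=k-1$ and $\lmax^2=k$. By Lemma 5
this requires that $k=4$ and that $G$ contain a $4$-cycle. When $k=4$, the
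expected number of $4$-cycles is at most $2^nn^2p^4=\mu_4/n^2\to0$. \qed

\medskip

\noindent{\bf Proof of (iv) and (v).}
Since $\mu_2=np\,\mu_1\to0$, Lemma 3 shows that $G$ is a matching with high
probability. In that case $\lmax=1$ unless $G$ has no edges. The probability of
having no edges is $(1-p)^{n2^{n-1}}\to e^{-\nu/2}$. Part (v) is the case
$\nu=0$. \qed

\section{Auxiliary Results}

The first of the two postponed lemmas supplies the lower bounds in (i). It uses
two textbook facts. A binomial variable $Z$ satisfies
$\Pr(Z\le{\bf E}Z/2)\le e^{-{\bf E}Z/8}$ (Chernoff's bound, [5, Theorem 2.1]).
The $j$th largest eigenvalue of a symmetric matrix is at least that of any
principal submatrix (Cauchy interlacing, [4, Section 4.3]).

\begin{lemma}
Let $n\ge2$, $1\le k\le n$ and $N=2^np^k/n^2>0$. With probability at least
$1-e^{-N/8}$, we have $\Delta\ge k$ and $A$ has at least $N/2$ eigenvalues that
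are not less than $\sqrt k$.
\end{lemma}

\begin{proof}
Choose greedily a set $S$ of even vertices at pairwise distances at least four.
Each choice rules out at most $1+\binom n2\le n^2/2$ even vertices, so
$|S|\ge2^n/n^2$. The vertices of $S$ have independent degrees, each at least $k$
with probability at least $p^k$. By Chernoff's bound, with probability at least
$1-e^{-N/8}$, at least $N/2$ of them have degree at least $k$. These vertices,
with $k$ neighbors each, induce a disjoint union of stars. Each star has the
eigenvalue $\sqrt k$, and interlacing finishes the proof.
\end{proof}

The second is a standard estimate, together with its case of equality.

\begin{lemma}
If every component of a subgraph of $Q^n$ has at most $k\ge1$ edges, then
$\lmax\le\sqrt k$. If equality holds, then some component with exactly $k$ edges
is a star or a $4$-cycle.
\end{lemma}

\begin{proof}
The largest eigenvalue of a component is the largest singular value of its
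bipartite adjacency matrix $C$. The squares of the singular values of $C$ add up
to the number of edges, which gives the inequality. Equality requires $k$ edges
and $\operatorname{rank}C=1$. A $0$--$1$ matrix of rank one with no zero row or
column consists of ones, so the component is complete bipartite. As $Q^n$
contains no $K_{2,3}$, it is a star or a $4$-cycle.
\end{proof}

\section{Concluding Remarks}

The regime of larger $p$ was left open in [7] and settled in [8], by two further
decompositions of $G$. The block matrix of Lemma 1 handles this regime too. We
show that \emph{for any $p\ge1/n$, with high probability $\lmax=(1+o(1))M$,
where $M=\max(\sqrt\Delta,np)$.} All estimates below hold with high probability.

The lower bound holds because $\lmax$ is at least $\sqrt\Delta$ and at least the
average degree, which is $(1+o(1))np$. Lemma 4 gives $\Delta\ge n/(2\log n)$, so
$M\ge n^{1/2-o(1)}$.

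For the upper bound, fix $0<\varepsilon<1$ and take
$r=(1+\varepsilon)\max(np,n^{1/3})$, so that $r\le(1+\varepsilon)M$. By
[5, Theorem 2.1], a vertex is heavy with probability at most
$\exp(-\varepsilon^2n^{1/3}/3)$. Repeat the union bound of Lemma 2 with $n^4$ in
place of $n^2$ and with $m=\lceil3\varepsilon^{-2}n^{2/3}\rceil$. It shows that
each ball of radius four contains at most $s=O(n^{2/3})$ heavy vertices. The
proof of Lemma 1 then gives
\[
\|X\|=o(M),\qquad\|B\|^2\le(1+o(1))M^2,\qquad\|Y\|\le(1+\varepsilon)M .
\]
The matrix $BY$ has entries at most $2$ and row sums at most $nr$, so the
diagonal entries of $(BY)(BY)^T$ are at most $2nr$. Its other entries count
certain walks of length four between distinct heavy vertices. In $Q^n$ there are
$24$ walks of length four between vertices at distance four, at most $12n$
between vertices at distance two, and none between other distinct vertices.
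Hence $\|BY\|^2\le2nr+12ns=o(M^4)$.

Suppose that $\lambda=\lmax\ge(1+2\varepsilon)M$, and let $f$ and $g$ be the
heavy and light parts of a corresponding eigenvector. From
$\lambda g=B^Tf+Yg$ we get $\varepsilon M\|g\|\le\|B\|\,\|f\|$, so $f\ne0$ and
$\|g\|=O(\|f\|)$. Substituting the same identity into $\lambda f=Xf+Bg$ gives
\[
\lambda^2f=\lambda Xf+BB^Tf+BYg .
\]
Taking norms, we find $\lambda^2\le o(\lambda M)+(1+o(1))M^2$, which is
impossible for large $n$. Since $\varepsilon$ was arbitrary, the claim follows.

\end{document}
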